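\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}

\title{A Shorter Proof for $(1-\eps)$-Approximate Semi-Streaming\\
(Weighted) Matching, Without Odd Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi showed that repeated sampling and reweighting finds a
$(1-\eps)$-approximate maximum matching in $O(\log(n)/\eps)$ passes, using
$O(n\log(n)/\eps)$ bits for unweighted bipartite graphs and
$O(n\log^2(n)/\eps)$ bits for weighted general graphs. We give a shorter and
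more elementary proof of both results.

The probabilistic analysis becomes a single telescoping product. For general
graphs, an exchange of two edges replaces the matching polytope theorem, the
Cunningham--Marsh theorem, and the counting of laminar families. The only
theorem we assume is K\H{o}nig's, and only for the bipartite result.
\end{abstract}

\section{Introduction}

A semi-streaming algorithm~\cite{FKMSZ05} reads the edges of an $n$-vertex
graph in a few sequential passes and has $n\cdot\mathrm{polylog}(n)$ bits of
memory. We study how to find a $(1-\eps)$-approximate maximum matching in this
model. The known algorithms are of two kinds.
\begin{itemize}
\item \textbf{Passes independent of $n$.} For maximum cardinality,
$O(1/\eps^2)$ passes suffice in bipartite graphs~\cite{ALT21} and, by recent
work of Terao~\cite{Ter26} and Chen~\cite{Che26}, in all graphs. Chen also
handles weights with an extra factor of $\log(1/\eps)$.
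\item \textbf{Passes linear in $1/\eps$.} Ahn and Guha~\cite{AG18} achieved
$O(\log(n)/\eps)$ passes for weighted general graphs. Assadi~\cite{Ass25}
obtained this bound in less space with a far simpler algorithm, which
Quanrud~\cite{Qua24} later adapted to matroid intersection.
\end{itemize}
Bounds of the first kind do not imply those of the second when
$\eps\ll 1/\log n$. To our knowledge, the proof in~\cite{Ass25} remains the
simplest one for the second kind. This paper simplifies it further.

\subsection*{Our Contributions}

We keep the strategy of~\cite{Ass25}, which follows the same pattern as
Clarkson's reweighting algorithm for linear programming~\cite{Cla95}, but we
phrase it without dual solutions.

\begin{center}
\fbox{\parbox{0.9\textwidth}{Sample some edges and solve the problem on the
sample. Enlarge the sample to an \emph{envelope}: a set of edges that has a
short description and contains no better matching. Double the importance of
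every edge outside the envelope, and sample again.}}
\end{center}

\paragraph{Prior approach.}
The analysis in~\cite{Ass25} first shows that, in every iteration, an optimal
dual solution of the sample covers all but an $\eps/2$ fraction of the total
importance. This gives an upper bound on the final total, which is then
compared with a lower bound. In general graphs the duals are odd-set covers.
The argument needs Edmonds's theorem~\cite{Edm65} for their value, the
Cunningham--Marsh theorem~\cite{CM78} to make them integral and laminar, and a
count of laminar families.

\paragraph{Our approach.}
We make two changes. First, we ask for no guarantee in any single iteration.
If an envelope misses a $\delta$ fraction of the importance, then a random edge
lands in it with probability $1-\delta$, and choosing it multiplies the total
importance by $1+\delta$. Since $(1-\delta)(1+\delta)\le1$, the probability of
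an entire run is bounded by a telescoping product.

Second, we build envelopes in general graphs greedily, by raising the weight of
each pair of vertices as far as possible without changing the optimum. A
two-edge exchange shows that the resulting weights are determined by three
numbers per vertex.

This proves the two main results of~\cite{Ass25} with their original bounds.

\begin{result}\label{res:bip}
For every $\eps\in(0,1)$, a $(1-\eps)$-approximate maximum matching of an
$n$-vertex bipartite graph can be found in $O(\log(n)/\eps)$ passes and
$O(n\log(n)/\eps)$ bits of space, with failure probability at most $2^{-n}$.
\end{result}

\begin{result}\label{res:gen}
For every $\eps\in(0,1)$, a $(1-\eps)$-approximate maximum weight matching of
an $n$-vertex general graph with positive integer weights can be found in
$O(\log(n)/\eps)$ passes and $O(n\log^2(n)/\eps)$ bits of space, with failure
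probability at most $2^{-n}$.
\end{result}

Table~\ref{tab} compares the proofs. Result~\ref{res:bip} benefits from the
first change, and Result~\ref{res:gen} from both.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Step & In \cite{Ass25} & Here\\
\hline\hline
Probability bound & per-iteration lemma, then potential bound
 & one telescoping product\\
\hline
Sample size & Chernoff bound & fixed in advance\\
\hline
General graphs & Edmonds and Cunningham--Marsh & two-edge exchange\\
\hline
Short descriptions & counting laminar families & three numbers per vertex\\
\hline
Edge weights & second algorithm and analysis & same algorithm and analysis\\
\hline
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab}
\end{table}

\paragraph{Sources of the ideas.}
The doubling rule, the averaging over an optimal matching, the implicit storage
of importances, and the reduction to small weights all appear in~\cite{Ass25}.
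Weighted reservoir sampling~\cite{Cha82} was used to stream Clarkson's
algorithm in~\cite{AKZ19}. Our probability bound combines a union bound in the
style of Occam's razor~\cite{BEHW87} with the product of normalizers familiar
from boosting~\cite{FS97}. Lemma~\ref{lem:four} is a weighted version of the
exchange in Lov\'asz's proof of Tutte's theorem~\cite{Lov75}. Up to sign, its
conclusion is the four-point condition of tree metrics~\cite{Bun74}.
Lemma~\ref{lem:tree} is the classical passage from this condition to an
ultrametric (see~\cite{SS03}), stored with one pointer per point as
in~\cite{Sib73}. Related ways of recovering dual structure from the weights of
optimal subgraphs are given in~\cite{Gab12,CGS15}.

\section{Preliminaries}

\paragraph{Notation.}
The input is a simple graph $G=(V,E)$ with $n$ vertices, $m\ge1$ edges, and
weights $w:E\to\{0,1,\dots,W\}$, where $W\ge1$. In the unweighted case,
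$w\equiv1$ and $W=1$. For $S\subseteq E$, let $\mu(S)$ be the largest weight of
a matching contained in $S$. Logarithms are to base two. As in~\cite{Ass25}, we
take for granted that a constant number of input weights fit in memory.

\begin{definition}
An \emph{envelope} of $S\subseteq E$ is a set $C$ with
$S\subseteq C\subseteq E$ and $\mu(C)=\mu(S)$. A \emph{$b$-bit envelope family}
is a family $\cC$ of subsets of $E$, each identified by a $b$-bit \emph{name},
that contains an envelope of every $S\subseteq E$. We pad names so that
$b\ge n$.
\end{definition}

\begin{fact}[K\H{o}nig's theorem~\cite{Kon31}]\label{fact:konig}
A bipartite graph whose maximum matching has $k$ edges has a set of $k$
vertices that meets every edge.
\end{fact}

\section{Maximum Cardinality Bipartite Matching}\label{sec:bip}

The algorithm and its analysis apply to any weighted graph with an envelope
family. We use bipartiteness only at the end of this section, to supply the
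family.

\begin{algo}\label{alg}
Sampling with envelopes.
\begin{itemize}
\item \textbf{Input:} a weighted graph $G$, a $b$-bit envelope family $\cC$,
and $\eps\in(0,1)$.
\item \textbf{Output:} a matching of $G$.
\end{itemize}
\begin{enumerate}
\item Set $R:=\lceil 4\log(n)/\eps\rceil$ and $s:=\lceil 4b/\eps\rceil$. Give
every edge importance $1$.
\item For $r=1,\dots,R$:
\begin{enumerate}
\item Draw $s$ edges independently, with replacement, in proportion to their
importances. Let $S_r$ be the set of edges drawn.
\item Find a maximum weight matching $M_r$ of $S_r$ and an envelope
$C_r\in\cC$ of $S_r$.
\item Double the importance of every edge outside $C_r$.
\end{enumerate}
\item Output the heaviest of $M_1,\dots,M_R$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg} outputs a matching of weight at least $(1-\eps)\mu(E)$,
except with probability at most $2^{-bR}$.
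\end{theorem}

\begin{proof}
Call a sequence $(C_1,\dots,C_R)\in\cC^R$ \emph{bad} if
$\mu(C_r)<(1-\eps)\mu(E)$ for all $r$. Since $w(M_r)=\mu(C_r)$, the algorithm
fails only if its envelopes form a bad sequence. There are at most $2^{bR}$
sequences, so it suffices to show that each bad one occurs with probability at
most $2^{-2bR}$.

Fix a bad sequence. It determines all importances, so the following quantities
are not random. Let $Q_r$ be the total importance after $r$ iterations, and let
$\delta_r$ be the fraction of importance lying outside $C_r$ at the start of
iteration $r$. Then
\[
Q_0=m\le n^2\le 2^{\eps R/2}
\qquad\text{and}\qquad
Q_r=(1+\delta_r)\,Q_{r-1}.
\]
Let $M^*$ be an optimal matching of $G$. As $w(M^*\cap C_r)\le\mu(C_r)$, each
$C_r$ misses more than an $\eps$ fraction of the weight of $M^*$. Averaging
over $M^*$ in proportion to weight, some edge is missed more than $\eps R$
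times. That edge alone gives $Q_R\ge2^{\eps R}$.

Given that the algorithm has chosen $C_1,\dots,C_{r-1}$, it can choose $C_r$
only if all $s$ draws land in $C_r$. The sequence therefore occurs with
probability at most
\begin{equation}\label{eq:tel}
\prod_{r=1}^R(1-\delta_r)^s
\le\prod_{r=1}^R(1+\delta_r)^{-s}
=\Bigl(\frac{Q_0}{Q_R}\Bigr)^{s}
\le 2^{-\eps Rs/2}\le 2^{-2bR},
\end{equation}
as required.
\end{proof}

\subsection*{Semi-Streaming Implementation}

\begin{lemma}\label{lem:stream}
Suppose that $O(b\log(nW)/\eps)$ bits of work space suffice
\begin{itemize}
\item[(i)] to compute $M_r$ and the name of $C_r$ from the weighted sample
$S_r$, and
\item[(ii)] to decide whether $e\in C_r$, given $e$, $w(e)$ and this name.
\end{itemize}
Then Algorithm~\ref{alg} runs in $R$ passes and $O(b\log(nW)/\eps)$ bits of
space.
\end{lemma}

\begin{proof}
Each iteration is one pass. We keep the best matching so far, the names of all
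earlier envelopes, and $s$ slots for edges. The $j$-th edge of the stream has
importance $q_j=2^{c}$, where $c$ is the number of earlier envelopes that miss
it. When it arrives, we update $T_j=q_1+\dots+q_j$ and write the edge into each
slot independently with probability $q_j/T_j$.\footnote{To toss this coin
exactly, compare fair random bits with the binary expansion of $q_j/T_j$,
produced by long division. This takes $O(\log T_j)$ bits of space.} A given
slot ends up holding this edge with probability
$\frac{q_j}{T_j}\prod_{i>j}\frac{T_{i-1}}{T_i}=\frac{q_j}{T_m}$, as it should.
The names take $bR$ bits, the slots and the matching take $O(s\log(nW))$ bits,
and the counters take $O(R)$ bits.
\end{proof}

\begin{proof}[Proof of Result~\ref{res:bip}]
For $U\subseteq V$, let $C_U$ be the set of edges of $G$ that meet $U$. Clearly
$\mu(C_U)\le|U|$. If $U$ is a minimum vertex cover of $S$, then $C_U$ is an
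envelope of $S$ by Fact~\ref{fact:konig}. So these sets form an $n$-bit
envelope family. Membership is read off from $U$, and the usual augmenting path
algorithm finds a maximum matching and a minimum vertex cover in linear space.
Apply Theorem~\ref{thm:alg} and Lemma~\ref{lem:stream} with $b=n$ and $W=1$.
\end{proof}

\section{Maximum Weight General Matching}\label{sec:gen}

To run Algorithm~\ref{alg} on an arbitrary weighted graph, we need only a new
envelope family.

\begin{theorem}\label{thm:env}
Every graph with weights in $\{0,\dots,W\}$ has an $O(n\log(nW))$-bit envelope
family.
\end{theorem}

Add an isolated vertex if needed, so that $V=\{0,\dots,n-1\}$ with $n$ even.
Fix $S\subseteq E$ and let $k:=\mu(S)$. We work in the complete graph on $V$,
with weights $f$ that start at $w$ on $S$ and at $0$ elsewhere. Every matching
extends to a perfect one, so the heaviest perfect matching has weight $k$. Call
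a pair of vertices \emph{tight} if it lies in a perfect matching of weight $k$.
To \emph{raise} a pair $uv$ is to replace $f(u,v)$ by
\[
t(u,v):=k-\bigl(\text{largest current $f$-weight of a matching that avoids $u$
and $v$}\bigr).
\]
This does not decrease $f(u,v)$, makes $uv$ tight, and leaves the optimum equal
to $k$. In particular, tight pairs stay tight.

Raise every pair once, in any order. The final weights $f$ are integers in
$[0,k]$, and all pairs are tight. The next two lemmas concern these final
weights.

\begin{lemma}\label{lem:four}
For any four distinct vertices $u,v,x,y$,
\[
f(u,v)+f(x,y)\ \ge\ \min\bigl\{f(u,x)+f(v,y),\ f(u,y)+f(v,x)\bigr\}.
\]
\end{lemma}

\begin{proof}
Superimpose two perfect matchings of weight $k$, one containing $uv$ and one
containing $xy$. This partitions $V$ into even cycles of total weight $2k$,
where a shared edge counts as a cycle of length two. Delete one copy each of
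$uv$ and $xy$. The one or two cycles that contained them become two paths.

One of the pairs $\{ux,vy\}$ and $\{uy,vx\}$ joins these paths into a single
cycle. Indeed, if the paths are $u\cdots x$ and $v\cdots y$, take the second
pair. Otherwise they are $u\cdots y$ and $v\cdots x$, or $u\cdots v$ and
$x\cdots y$, and the first pair works.

Now $V$ is again partitioned into even cycles. They split into two perfect
matchings, so their total weight is at most $2k$. Hence the two added edges
weigh no more than the two deleted ones.
\end{proof}

For distinct $u,v\ge1$, define
\[
g(u,v):=f(u,v)-f(u,0)-f(v,0).
\]
For each $v\ge2$, let the \emph{parent} $\pi(v)$ be any
$u\in\{1,\dots,v-1\}$ that maximizes $g(u,v)$.

\begin{lemma}\label{lem:tree}
If $1\le u<v$ and $u\ne\pi(v)$, then
$g(u,v)=\min\{g(u,\pi(v)),\ g(\pi(v),v)\}$.
\end{lemma}

\begin{proof}
Put $y=0$ in Lemma~\ref{lem:four} and subtract $f(u,0)+f(v,0)+f(x,0)$ from both
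sides. This gives $g(u,v)\ge\min\{g(u,x),g(x,v)\}$ for all distinct
$u,v,x\ge1$. So in every triangle, the least value of $g$ occurs at least
twice. In the triangle $u,v,\pi(v)$ we have $g(u,v)\le g(\pi(v),v)$, so
$g(u,v)$ is the least value, and one of the other two sides attains it as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:env}]
The set $C:=\{e\in E: w(e)\le f(e)\}$ contains $S$, and each of its matchings
has weight at most $k$. Thus $C$ is an envelope of $S$. Its name is the list of
\[
f(v,0)\ \text{ for } v\ge1,
\qquad\text{and}\qquad
\pi(v),\ g(\pi(v),v)\ \text{ for } v\ge2.
\]
These are fewer than $3n$ integers of absolute value at most $nW$. For
$1\le u<v$, either $g(u,v)$ is on the list, or Lemma~\ref{lem:tree} reduces it
to a pair whose larger vertex is below $v$. So the list determines $g$, hence
$f$, hence $C$.
\end{proof}

\subsection*{Semi-Streaming Implementation}

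We cannot afford to store all the values of $f$. Fortunately the order of the
raises is ours to choose, and in a suitable order the first $2n-3$ raises
already give the name.

\begin{lemma}\label{lem:space}
The family of Theorem~\ref{thm:env} satisfies conditions (i) and (ii) of
Lemma~\ref{lem:stream}.
\end{lemma}

\begin{proof}
For (ii), iterate Lemma~\ref{lem:tree}, keeping only the current pair and a
running minimum.

For (i), first raise all pairs that contain vertex $0$. Then, for
$v=2,\dots,n-1$, choose $u\in\{1,\dots,v-1\}$ that maximizes the current value
of $t(u,v)-f(u,0)$, call it $\pi(v)$, and raise the pair $\pi(v)v$. Imagine
raising all remaining pairs afterwards. The values $t$ never increase, so each
final $f(u,v)$ is at most the value $t(u,v)$ used in choosing $\pi(v)$, with
equality for $u=\pi(v)$. Hence $\pi(v)$ is a valid parent, and we know the name
without performing the remaining raises.

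Computing $M_r$ or a value of $t$ is thus a maximum weight matching problem on
at most $s+2n$ edges of positive weight. Even exhaustive search solves it in
$O(s\log(nW))$ bits. (See Section~\ref{sec:time} for polynomial time.)
\end{proof}

\begin{proof}[Proof of Result~\ref{res:gen}]
Find the largest weight $w_{\max}$ in one pass. Put
$\lambda:=\eps w_{\max}/n$, and from then on replace each arriving weight
$w(e)$ by $\lfloor w(e)/\lambda\rfloor\le n/\eps$. In the original units, any
matching loses at most $\lambda n/2\le\eps\mu(E)/2$ by this rounding. So a
$(1-\eps/2)$-approximation for the new weights suffices.

If $\eps\ge1/n$, the new weights are at most $n^2$, and Theorem~\ref{thm:env}
gives $b=O(n\log n)$. Apply Theorem~\ref{thm:alg} and Lemmas~\ref{lem:stream}
and~\ref{lem:space} with $\eps/2$ in place of $\eps$. If $\eps<1/n$, the whole
rounded graph fits in $O(n^2\log(n/\eps))=O(n\log(n)/\eps)$ bits, so we store it
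and solve it exactly.
\end{proof}

\section{Further Extensions and Discussions}

\subsection{Fewer Passes in More Space}

The trade-off between passes and space in~\cite{Ass25} comes from a larger
sample and a larger update factor. The same telescoping product covers it.

\begin{corollary}
For every $p\ge1$, the guarantee of Result~\ref{res:gen} can be achieved in
$O(p/\eps)$ passes and $O(n^{1+1/p}\log^2(n)/\eps)$ bits of space.
\end{corollary}

\begin{proof}
By Result~\ref{res:gen} we may assume $p\le\log n$. Let
$\eta:=\lceil n^{1/p}\rceil$. In Algorithm~\ref{alg}, take
$R:=\lceil4p/\eps\rceil$ and $s:=\eta\lceil4b/\eps\rceil$, and multiply
importances by $1+\eta$ instead of $2$. For a bad sequence we now have
$Q_0\le(1+\eta)^{\eps R/2}$ and $Q_R\ge(1+\eta)^{\eps R}$. Moreover,
$(1-\delta_r)^\eta\le e^{-\eta\delta_r}\le(1+\eta\delta_r)^{-1}=Q_{r-1}/Q_r$.
The first product in~\eqref{eq:tel} is therefore at most
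$(Q_0/Q_R)^{s/\eta}\le2^{-2bR}$. The implementation is the same, with $\eta$
times as many slots.
\end{proof}

\subsection{Running Time}\label{sec:time}

Results~\ref{res:bip} and~\ref{res:gen} concern only passes and space, but both
algorithms can run in expected time polynomial in the input size and $1/\eps$.
Lemma~\ref{lem:space} makes $O(n^2)$ calls per iteration to an arbitrary
maximum weight matching routine, and there are such routines that use
polynomial time and linear space~\cite{Edm65,Gab18}. We do not revisit the
near-linear time, deterministic, and sketching variants given as extensions
in~\cite{Ass25}.

\section{Concluding Remarks and Open Questions}

The proof of Theorem~\ref{thm:alg} uses just one property of matchings: a
subset of a matching is a matching. It therefore applies to maximizing a
nonnegative linear function over any downward-closed set system that has a
$b$-bit envelope family. On $m$ elements, it takes $O(\log(m)/\eps)$ iterations
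with $O(b/\eps)$ samples each.

The logarithm in the number of passes comes solely from the initial total
$Q_0=m$. Our argument leaves open the question from~\cite{Ass25} of whether
$O(1/\eps)$ passes suffice in semi-streaming space, even for unweighted
bipartite graphs.

\begin{thebibliography}{99}\small

\bibitem{AG18} K.~J. Ahn and S.~Guha. Access to data and number of iterations:
Dual primal algorithms for maximum matching under resource constraints.
\emph{ACM Trans. Parallel Comput.} 4, 2018.

\bibitem{Ass25} S.~Assadi. A simple $(1-\eps)$-approximation semi-streaming
algorithm for maximum (weighted) matching. \emph{TheoretiCS} 4, Article 16,
2025. Also SOSA 2024 and arXiv:2307.02968.

\bibitem{AKZ19} S.~Assadi, N.~Karpov, and Q.~Zhang. Distributed and streaming
linear programming in low dimensions. \emph{PODS}, 2019.

\bibitem{ALT21} S.~Assadi, S.~C. Liu, and R.~E. Tarjan. An auction algorithm
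for bipartite matching in streaming and massively parallel computation models.
\emph{SOSA}, 2021.

\bibitem{BEHW87} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth.
Occam's razor. \emph{Inform. Process. Lett.} 24, 1987.

\bibitem{Bun74} P.~Buneman. A note on the metric properties of trees.
\emph{J. Combin. Theory Ser. B} 17, 1974.

\bibitem{Cha82} M.~T. Chao. A general purpose unequal probability sampling
plan. \emph{Biometrika} 69, 1982.

\bibitem{Che26} J.~Chen. Faster semi-streaming and dynamic approximate maximum
weight matchings in general graphs: A unified framework. arXiv:2611.02105,
2026.

\bibitem{Cla95} K.~L. Clarkson. Las Vegas algorithms for linear and integer
programming when the dimension is small. \emph{J. ACM} 42, 1995.

\bibitem{CM78} W.~H. Cunningham and A.~B. Marsh III. A primal algorithm for
optimum matching. \emph{Math. Programming Study} 8, 1978.

\bibitem{CGS15} M.~Cygan, H.~N. Gabow, and P.~Sankowski. Algorithmic
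applications of Baur--Strassen's theorem: Shortest cycles, diameter and
matchings. \emph{J. ACM} 62, 2015. arXiv:1204.1616.

\bibitem{Edm65} J.~Edmonds. Maximum matching and a polyhedron with
$0,1$-vertices. \emph{J. Res. Nat. Bur. Standards} 69B, 1965.

\bibitem{FKMSZ05} J.~Feigenbaum, S.~Kannan, A.~McGregor, S.~Suri, and J.~Zhang.
On graph problems in a semi-streaming model. \emph{Theoret. Comput. Sci.} 348,
2005.

\bibitem{FS97} Y.~Freund and R.~E. Schapire. A decision-theoretic
generalization of on-line learning and an application to boosting.
\emph{J. Comput. System Sci.} 55, 1997.

\bibitem{Gab12} H.~N. Gabow. A combinatoric interpretation of dual variables
for weighted matching problems. Manuscript, 2012.

\bibitem{Gab18} H.~N. Gabow. Data structures for weighted matching and
extensions to $b$-matching and $f$-factors. \emph{ACM Trans. Algorithms} 14,
2018.

\bibitem{Kon31} D.~K\H{o}nig. Gr\'afok \'es m\'atrixok. \emph{Mat. Fiz. Lapok}
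38, 1931.

\bibitem{Lov75} L.~Lov\'asz. Three short proofs in graph theory.
\emph{J. Combin. Theory Ser. B} 19, 1975.

\bibitem{Qua24} K.~Quanrud. Adaptive sparsification for matroid intersection.
\emph{ICALP}, 2024.

\bibitem{SS03} C.~Semple and M.~Steel. \emph{Phylogenetics}. Oxford University
Press, 2003.

\bibitem{Sib73} R.~Sibson. SLINK: An optimally efficient algorithm for the
single-link cluster method. \emph{Comput. J.} 16, 1973.

\bibitem{Ter26} T.~Terao. Improved pass complexity for semi-streaming matching
in general graphs via budgeted price approach. arXiv:2610.22718, 2026.

\end{thebibliography}
\end{document}
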